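\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cf}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bchi}{\bar\chi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A rainbow Erd\H{o}s matching theorem for permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call two permutations of $[n]$ disjoint if they agree at no point. A set of more than $(k-1)(n-1)!$ permutations contains $k$ disjoint ones. We prove the rainbow version of this fact for all large $n$ and every $k\le n$: if $F_1,\ldots,F_k\subseteq S_n$ all have size larger than $(k-1)(n-1)!$, then there is a Latin rectangle whose $i$-th row belongs to $F_i$. We also determine the extremal systems.

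This is the analogue for permutations of a conjecture of Aharoni and Howard on $r$-partite hypergraphs. The case $k=2$ follows from a theorem of Ellis. For large $k$ our proof applies to all powers of $S_n$, and in that form it contains the $r$-partite statement.
\end{abstract}

\maketitle

\section{Motivation}

\subsection{Size conditions for rainbow matchings}
A {\em rainbow matching} for a system $\cf=(F_1,\ldots,F_k)$ of hypergraphs consists of pairwise disjoint edges $e_i\in F_i$, $i\le k$. Aharoni and Howard \cite{ah} proposed that in complete hypergraphs, the size that forces $k$ disjoint edges in one hypergraph also forces a rainbow matching in $k$ hypergraphs. For subsets of $\binom{[n]}{r}$ this was also conjectured by Huang, Loh and Sudakov \cite{hls}, and Ling \cite{ling} has recently proved it for all but finitely many triples $(n,r,k)$. In the complete $r$-partite hypergraph $[n]^r$, where two edges are disjoint if they differ in every coordinate, the statement is:

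\begin{conjecture}\cite{ah}\label{partite}
If $F_1,\ldots,F_k\subseteq[n]^r$ all have more than $(k-1)n^{r-1}$ edges, then they have a rainbow matching.
\end{conjecture}

This was proved in \cite{ah} for $r\le3$, by Lu and Yu \cite{ly} when $n$ exceeds a constant multiple of $kr$, and by Kiselev and Kupavskii \cite{kk} for $k>470$.

We do not settle the remaining cases of these two conjectures. Our aim is to show that the principle behind them holds, exactly and for all $k$, in a much more rigid hypergraph, in which shifting is not available and the coordinates of a random edge are not independent.

\subsection{Permutations}
The symmetric group $S_n$ is a subset of $[n]^n$, and hence an $n$-partite hypergraph. Its vertices are the pairs $(x,y)$, and a permutation $\pi$ is the edge $\{(x,\pi(x))\mid x\in[n]\}$. A matching of size $k$ is a $k\times n$ Latin rectangle. The {\em star} of a vertex is the set of the $(n-1)!$ permutations containing it.

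\begin{observation}\label{plain}
If $F\subseteq S_n$ and $|F|>(k-1)(n-1)!$, then $F$ contains $k$ disjoint permutations.
\end{observation}

\begin{proof}
The $(n-1)!$ left cosets of the group generated by an $n$-cycle are matchings, and one of them contains at least $k$ members of $F$.
\end{proof}

For $k=2$ this is the theorem of Deza and Frankl \cite{df}. The bound is attained by the sets
$$\{\pi\mid \pi(x)\in A\}\qquad\text{and}\qquad\{\pi\mid\pi^{-1}(x)\in A\},\qquad |A|=k-1,$$
which we call {\em canonical}. They are precisely the unions of $k-1$ disjoint stars.

The rainbow version is harder, even for two sets. Leader conjectured, and Ellis \cite{ellis} proved, the following:

\begin{theorem}\cite{ellis}
If $n\ge4$ and $F_1,F_2\subseteq S_n$ have no rainbow matching, then $|F_1||F_2|\le((n-1)!)^2$.
\end{theorem}

Single sets of permutations with bounded matching number are studied in \cite{ikk}. Since $S_n$ has exponentially small density in $[n]^n$, Conjecture \ref{partite} gives no information about it. Our main result is:

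\begin{theorem}\label{main}
There exists an absolute constant $n_0$ such that the following holds for all $n\ge n_0$ and all $2\le k\le n$. If $F_1,\ldots,F_k\subseteq S_n$ satisfy $|F_i|\ge(k-1)(n-1)!$ for all $i$, then they have a rainbow matching, unless they are all equal to one canonical set.
\end{theorem}

Some lower bound on $n$ is needed, since in $S_3$ every even permutation meets every odd one. Replacing each injection by all of its extensions to permutations gives:

\begin{corollary}
Let $n\ge n_0$ and $r,k\le n$. Any $k$ sets of injections $[r]\to[n]$, each containing more than a $\frac{k-1}{n}$ fraction of all injections, have a rainbow matching.
\end{corollary}

The main difficulty is with large $k$, in particular with $k$ proportional to $n$. There we prove more. Regard $S_n^\ell$ as a subset of $[n]^{n\ell}$, so that two $\ell$-tuples of permutations are disjoint if they are disjoint in every coordinate. A subset of $S_n^\ell$ is {\em canonical} if it is obtained by restricting one coordinate to a canonical set.

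\begin{theorem}\label{powers}
There exists an absolute constant $k_0$ such that the following holds for all $n\ge k\ge k_0$ and all $\ell\ge1$. If $F_1,\ldots,F_k\subseteq S_n^\ell$ satisfy $|F_i|\ge\frac{k-1}{n}(n!)^\ell$ for all $i$, then they have a rainbow matching, unless they are all equal to one canonical set.
\end{theorem}

Taking preimages under the map $(\pi^1,\ldots,\pi^r)\mapsto(\pi^1(1),\ldots,\pi^r(1))$ shows that Theorem \ref{powers} contains the theorem of Kiselev and Kupavskii, with $k_0$ in place of their constant.

\subsection{The method}
The plan of intersecting the sets $F_i$ with a random perfect matching, applying Hall's theorem, and weighing large deviations against small ones, is due to Kiselev and Kupavskii \cite{kk}, who built on work of Frankl and Kupavskii \cite{fk}. They use a sub-Gaussian tail bound. Here a perfect matching is a Latin square, and the most obvious random Latin square has no concentration at all.

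\begin{example}
Let $n$ be odd, and choose at random one of the cosets in the proof of Observation \ref{plain}. The number of even permutations in it is $0$ or $n$.
\end{example}

We construct instead a random Latin square whose rows fall into groups of bounded size that can be resampled independently. Estimates on characters show that, for every $F$, this resampling accounts for almost all of the variance of the number of rows lying in $F$. This gives only a constant factor improvement on Chebyshev's inequality, but we show that a constant factor suffices. Bounded values of $k$ are treated separately, in Section \ref{small}.

\section{A Hall-type inequality}\label{hallsec}

Write $G=S_n^\ell$. A matching of size $n$ in $G$ will be called a {\em Latin square}, also when $\ell>1$, and its members will be called {\em rows}. For $0<M\le k/4$ define an increasing function on $[0,\infty)$ by
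$$g(x)=\begin{cases}\min(x-k+1,\,M)& x\ge k-1,\\[2pt] -M\,\dfrac{k-1-x}{x+1}& x\le k-1.\end{cases}$$

\begin{lemma}\label{hall}
Suppose that $F_1,\ldots,F_k\subseteq G$ have no rainbow matching, and let $X_i$ be the number of rows of a given Latin square that lie in $F_i$. Then $\sum_{i\le k}g(X_i)\le0$.
\end{lemma}

\begin{proof}
By Hall's theorem, some $j$ of the sets contain at most $j-1$ rows between them. Each of these contributes at most $-M(k-j)/j$ to the sum, and each of the other $k-j$ sets contributes at most $M$.
\end{proof}

The function $g$ is much steeper to the right of $k-1$ than to its left. Thus small fluctuations around $k-1$ raise its expectation, while large ones may lower it. The next lemma compares the two effects. We write $y_+=\max(y,0)$ and $y_-=\max(-y,0)$.

\begin{lemma}\label{gainloss}
Let $X$ be a bounded non-negative random variable with $\E X\ge k-1$. Put $Y=X-\E X$ and $\theta(T)=\E[Y^2\one_{|Y|>T}]$. Then
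$$\E g(X)\ge\frac{\E Y^2-2\theta(M)}{4M}-\frac{8M}{k}\,\theta(k/4).$$
\end{lemma}

\begin{proof}
We have $X-k+1\ge Y$. In particular $X+1\ge k/2$ whenever $Y\ge-k/2$. Since also $g\ge-Mk$, it follows that
$$g(X)\ge\min(Y_+,M)-\frac{2M}{k}Y_--Mk\,\one_{Y<-k/2}.$$
On taking expectations we may replace $Y_-$ by $Y_+$, because $\E Y=0$. If $0\le Y\le k/4$ then $\frac{2M}{k}Y\le\frac12\min(Y,M)$. If $Y>k/4$ then $\frac{2M}kY\le\frac{8M}kY^2$, and if $Y<-k/2$ then $Mk\le\frac{8M}kY^2$. Hence
$$\E g(X)\ge\frac12\,\E\min(Y_+,M)-\frac{8M}k\,\theta(k/4).$$
It remains to use the inequality
$$\min(y_+,M)\ge\frac y2+\frac{y^2}{2M}-\frac{y^2}{M}\one_{|y|>M}.$$
For $|y|\le M$ this holds because $y_+=(y+|y|)/2$, and for $|y|>M$ its right hand side is negative.
\end{proof}

\section{Characters}

We use the standard representation theory of $S_n$, for which see \cite{sagan, stanley}. For a partition $\lambda$ of $n$ let $\chi_\lambda$ be the corresponding irreducible character, let $d_\lambda$ be its degree, and let $\bchi_\lambda=\chi_\lambda/d_\lambda$. The {\em level} of $\lambda$ is $n-\lambda_1$. The irreducible characters of $G$ are products of $\ell$ such characters, and the level of a product is the sum of the levels of its factors.

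Norms of functions on $G$ refer to the uniform probability measure. Let $f=\sum_\lambda f_\lambda$ be the decomposition of a real function on $G$ into isotypic components. If $x,y\in G$, and $\alpha,\beta\in G$ are independent and uniform, then
\begin{equation}\label{correlation}
\E\, f(\alpha x\beta)f(\alpha y\beta)=\sum_\lambda\|f_\lambda\|^2\,\bchi_\lambda(x^{-1}y).
\end{equation}
Indeed, $\alpha y\beta$ is obtained from the uniform element $\alpha x\beta$ by multiplying it by an independent random conjugate of $x^{-1}y$.

The components of level at most $1$ are spanned by the indicator functions of the stars. Each star contains exactly one row of each Latin square, and therefore:

\begin{observation}\label{linear}
If all components of $f$ have level at most $1$, then the sum of $f$ over the rows of any Latin square is $n$ times the mean of $f$.
\end{observation}

\subsection{Derangements}
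We quote two results, both valid for all sufficiently large $N$. By a theorem of Larsen and Shalev \cite{ls}, if $\tau\in S_N$ has no fixed points then $|\chi_\lambda(\tau)|\le d_\lambda^{0.55}$ for all $\lambda$. By a theorem of Rasala \cite{rasala}, if both $\lambda$ and its transpose have level at least $3$, then $d_\lambda\ge N(N-1)(N-5)/6$.

\begin{lemma}\label{derangements}
Let $N$ be large, and let $\tau\in S_N$ have no fixed points and $c_2$ cycles of length $2$.
\begin{enumerate}[(a)]
\item If $\chi_\lambda$ is neither the trivial character nor the sign, then $|\bchi_\lambda(\tau)|\le N^{-1/3}$.
\item If $\lambda$ and its transpose both have level at least $2$, then
$$|\bchi_\lambda(\tau)|\le\max\big(N^{-5/4},\,3(c_2+1)N^{-2}\big).$$
\item For $\lambda=(N-1,1)$ and for its transpose, $\bchi_\lambda(\tau)$ equals $-\frac1{N-1}$ and $-\frac{\sgn\tau}{N-1}$ respectively.
\end{enumerate}
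\end{lemma}

\begin{proof}
The characters of $(N-1,1)$, $(N-2,2)$ and $(N-2,1,1)$ have degrees $N-1$, $N(N-3)/2$ and $(N-1)(N-2)/2$, and their values at $\tau$ are $-1$, $c_2$ and $1-c_2$. Transposing a partition multiplies its character by the sign. The remaining assertions follow from $|\bchi_\lambda(\tau)|\le d_\lambda^{-0.45}$, using $d_\lambda\ge N-1$ in (a) and Rasala's bound in (b).
\end{proof}

\subsection{Young subgroups with small blocks}

\begin{lemma}\label{young}
Let $b\ge10$ be even, and let $n$ be large in terms of $b$. Let $H\le S_n$ be the product of the symmetric groups of disjoint $b$-sets which cover all but at most $4b$ points. If $\lambda$ has level $d$, then
$$0\le\frac1{|H|}\sum_{\tau\in H}\bchi_\lambda(\tau)\le\Big(\frac3b\Big)^{\min(d,2)}.$$
\end{lemma}

\begin{proof}
The average equals $K/d_\lambda$, where $K$ is the dimension of the space of $H$-invariant vectors. The case $d=0$ is trivial.

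Suppose that $1\le d\le n/b$. Let $\nu$ be $\lambda$ without its first row, and let $s\le n/b+4b$ be the number of orbits of $H$. By Young's rule, $K$ counts the semistandard tableaux of shape $\lambda$ whose content is the list of orbit sizes. Such a tableau is determined by its entries below the first row. So by the hook content formula, $K\le d_\nu(s+d)^d/d!$. On the other hand $d_\lambda\ge\binom{n-d}{d}d_\nu$, because a standard tableau can be formed by starting the first row with $1,\ldots,d$ and using any $d$ of the other numbers to fill $\nu$. Hence
$$\frac K{d_\lambda}\le\Big(\frac{s+d}{n-2d}\Big)^d\le\Big(\frac3b\Big)^d.$$

Suppose now that $d>n/b$. The average of all transpositions acts on the representation as the scalar
$$\rho=\binom n2^{-1}\sum_{(i,j)\in\lambda}(j-i)\le\frac{\lambda_1-1}{n-1}\le1-\frac1b .$$
Two random transpositions have disjoint supports with probability $1-O(1/n)$, so $\rho^2=\bchi_\lambda((12)(34))+O(1/n)$. Let $T$ be the action of the average of at least $n/3$ transpositions in $H$ with disjoint supports. The eigenvalues of $T$ are real, their mean is $\rho$, and the mean of their squares is $\bchi_\lambda((12)(34))+O(1/n)$. Their variance is thus $O(1/n)$. At least $K$ of them are equal to $1$, so Chebyshev's inequality gives $K/d_\lambda=O(b^2/n)$. For large $n$ this is below $9/b^2$.
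\end{proof}

\section{A random Latin square}\label{square}

\begin{notation}
Until the end of Section \ref{proofpowers}, $b$ is a sufficiently large even constant, $k_0$ is sufficiently large in terms of $b$, and $n\ge k\ge k_0$. Write $n=bm+c$, with $m$ odd and $0\le c<2b$.
\end{notation}

\subsection{The construction}
We start with $\ell=1$. A permutation is a perfect matching of the complete bipartite graph $[n]\times[n]$, and a Latin square is a decomposition of this graph into perfect matchings. The following is a variant of the classical singular direct product of Latin squares.

Partition $[n]$ into sets $B_v$, $v\in\Z_m$, of size $b$, and two sets $E_0,E_1$ of size at most $b$. For $u\in\Z_m$ let $R_u$ be the union of:
\begin{enumerate}
\item the $m-2$ complete bipartite graphs $B_v\times B_{v+u}$ with $v\notin\{u,u+1\}$, which we call the {\em boxes} of $R_u$;
\item for $e=0,1$, the graphs $E_e\times B_{2u+e}$ and $B_{u+e}\times E_e$, and a $(b-|E_e|)$-regular spanning subgraph of $B_{u+e}\times B_{2u+e}$.
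\end{enumerate}
Each $R_u$ is a $b$-regular spanning graph. Since $m$ is odd, these graphs are edge-disjoint. The edges outside them form a $c$-regular graph, which by K\"onig's theorem we split into $c$ permutations, called the {\em extra rows}. We also fix a decomposition of part (2) of each $R_u$ into $b$ matchings, numbered $1,\ldots,b$.

The boxes are decomposed at random. Independently for each box $B\times B'$, choose independent uniform bijections $\xi:B\to\Z_b$, $\eta:\Z_b\to B'$ and $\zeta:[b]\to\Z_b$. The $a$-th matching of the box is
$$x\mapsto\eta\big(\xi(x)+\zeta(a)\big).$$
Let $\pi_{u,a}$ be the union of the $a$-th matchings of all parts of $R_u$. The permutations $\pi_{u,a}$, together with the extra rows, form a Latin square.

For general $\ell$ we perform this construction independently in each coordinate, and use the same notation for the resulting $\ell$-tuples. The $b$ rows $\pi_{u,1},\ldots,\pi_{u,b}$ form the $u$-th {\em group}. Different groups are independent.

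\subsection{Pairs of rows}

\begin{lemma}\label{pairs}
Let $\chi_\lambda$ be an irreducible character of $G$ of level at least $2$.
\begin{enumerate}[(a)]
\item If $\pi'$ is an independent copy of $\pi_{u,a}$, then $\E\bchi_\lambda(\pi_{u,a}^{-1}\pi')\le9/b^2$.
\item If $u\ne u'$, then $|\E\bchi_\lambda(\pi_{u,a}^{-1}\pi_{u',a'})|\le n^{-5/4}$.
\item If $a\ne a'$, then $|\E\bchi_\lambda(\pi_{u,a}^{-1}\pi_{u,a'})|\le n^{-1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each expectation is a product of $\ell$ factors of absolute value at most $1$. Either one factor has level at least $2$, or at least two factors have level $1$. We bound the individual factors.

(a) In one coordinate, $\pi_{u,a}^{-1}\pi'$ is uniform in the product of the symmetric groups of the sets $B_v$, $v\notin\{u,u+1\}$. Apply Lemma \ref{young}.

(b) In one coordinate, $\tau=\pi_{u,a}^{-1}\pi_{u',a'}$ has no fixed points. Apart from at most $8b$ exceptional points, it maps each $B_v$ into $B_{v+u'-u}$. As $2(u'-u)\ne0$ in $\Z_m$, every $2$-cycle contains an exceptional point, so $c_2\le8b$. Moreover $\E\sgn\tau=0$, because the two rows are independent and each has a uniformly distributed sign. By Lemma \ref{derangements}, a factor of level $1$ equals $-1/(n-1)$, the factors corresponding to the sign and to the transpose of $(n-1,1)$ vanish, and all other non-trivial factors have absolute value at most $n^{-5/4}$.

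(c) In one coordinate, $\tau=\pi_{u,a}^{-1}\pi_{u,a'}$ again has no fixed points, so by Lemma \ref{derangements}(a) we need only consider the sign. On each box, $\tau$ is conjugate to the translation of $\Z_b$ by a uniform non-zero element $z$. Since $b$ is even, this translation has sign $(-1)^z$, whose mean is $-1/(b-1)$. Outside the boxes $\tau$ is not random. Hence $|\E\sgn\tau|=(b-1)^{-(m-2)}\le n^{-1/3}$.
\end{proof}

\begin{lemma}\label{maxcor}
If $a\ne a'$, then for any real functions $\varphi,\psi$ on $G$,
$$\big|\operatorname{Cov}(\varphi(\pi_{u,a}),\psi(\pi_{u,a'}))\big|\le b^{-1/3}\sqrt{\Var\varphi(\pi_{u,a})\,\Var\psi(\pi_{u,a'})}.$$
\end{lemma}

\begin{proof}
In one box, the $a$-th matching is a uniform bijection. The $a'$-th matching is obtained by composing it with an independent random conjugate of a uniform non-zero translation $\tau$ of $\Z_b$. The corresponding Markov operator is symmetric, and its eigenvalues on functions of mean zero are the numbers $\E\bchi_\lambda(\tau)$, for the non-trivial irreducible characters of $S_b$. By Lemma \ref{derangements}(a) with $N=b$, and by the calculation of the sign above, their absolute values are at most $b^{-1/3}$.

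The two rows are determined by their matchings in $\ell(m-2)$ independent boxes. Their Markov operator is therefore a tensor power of this one, and obeys the same bound on functions of mean zero.
\end{proof}

\section{Counting the rows that lie in a given set}

Choose $\alpha,\beta\in G$ uniformly, independently of each other and of the choices made in Section \ref{square}. Replace each row $\pi$ by $\alpha\pi\beta$, and call the resulting Latin square $L$. Each row of $L$ is uniform in $G$.

\begin{notation}
Fix $F\subseteq G$, and let $X$ be the number of rows of $L$ in $F$. Thus $\E X=n|F|/|G|$. Split $Y=X-\E X$ as $Y_1+Y_2$, where
$$Y_1=\E[Y\mid\alpha,\beta].$$
Put $V=\E[Y_2^2\mid\alpha,\beta]$ and $\sigma^2=\E V$, so that $\E Y^2=\E Y_1^2+\sigma^2$.
\end{notation}

\subsection{The groups carry most of the variance}

\begin{lemma}\label{variance}
$\E Y_1^2\le 22\sigma^2/b$. Moreover, if $\sigma=0$ then all components of $\one_F$ have level at most $1$.
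\end{lemma}

\begin{proof}
Let $h$ be the sum of the components of $\one_F$ of level at least $2$, and let $w=\|h\|^2$. By Observation \ref{linear}, $Y$ is the sum of $h$ over the rows of $L$. Write
$$Z_{u,a}=h(\alpha\pi_{u,a}\beta),\qquad \bar Z_{u,a}=\E[Z_{u,a}\mid\alpha,\beta].$$
Given $\alpha$ and $\beta$, different groups are independent. So \eqref{correlation} and Lemma \ref{pairs} yield
\begin{align*}
\E\bar Z_{u,a}^2&\le9w/b^2,\\
|\E\bar Z_{u,a}\bar Z_{u',a'}|&\le n^{-5/4}w\qquad(u\ne u'),\\
|\E Z_{u,a}Z_{u,a'}|&\le n^{-1/3}w\qquad(a\ne a').
\end{align*}
The first inequality implies that $\E(\sum_a\bar Z_{u,a})^2\le9w$. Together with the second, this gives
$$\E\Big(\sum_{u,a}\bar Z_{u,a}\Big)^2\le9mw+n^{3/4}w\le10nw/b.$$
The extra rows contribute to $Y_1$ a term of $L^2$-norm at most $2b\sqrt w$. Hence $\E Y_1^2\le11nw/b$.

On the other hand, $\E Z_{u,a}^2=w$, and so
$$\sigma^2=\sum_u\Big[\E\Big(\sum_aZ_{u,a}\Big)^2-\E\Big(\sum_a\bar Z_{u,a}\Big)^2\Big]\ge m\big(b-b^2n^{-1/3}-9\big)w\ge\frac{nw}2.$$
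Both assertions follow.
\end{proof}

\subsection{Bounding the tails}
Let $D=2b^{2/3}$. What matters about this number is that $D/b$ is small.

\begin{lemma}\label{tails}
If $\E X\le k$, then for every $T>0$,
$$\E[Y^2\one_{|Y|>T}]\le\Big(\frac{110}b+\frac{112Dk}{T^2}\Big)\sigma^2.$$
\end{lemma}

\begin{proof}
Condition on $\alpha$ and $\beta$. By Lemma \ref{maxcor}, the variance of the number of rows of one group that lie in $F$ is at most $1+(b-1)b^{-1/3}\le D$ times its mean. Summing over the groups,
\begin{equation}\label{condvar}
V\le D\,\E[X\mid\alpha,\beta]\le D(k+Y_1).
\end{equation}
Also, $Y_2$ is now a sum of independent variables of mean zero and absolute value at most $b$, so
\begin{equation}\label{fourth}
\E[Y_2^4\mid\alpha,\beta]\le3V^2+b^2V.
\end{equation}
By considering which of $|Y_1|$ and $|Y_2|$ is larger, we see that
$$Y^2\one_{|Y|>T}\le4Y_1^2+4Y_2^2\one_{|Y_2|>T/2}.$$
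We bound the conditional expectation of the last term in two cases.
\begin{enumerate}
\item If $Y_1\le k$, then by \eqref{condvar} the right hand side of \eqref{fourth} is at most $7DkV$. The conditional expectation is then at most $16\cdot7DkV/T^2$.
\item If $Y_1>k$, the conditional expectation is at most $4V\le8DY_1\le Y_1^2$, since $k\ge8D$.
\end{enumerate}
Thus $\E[Y^2\one_{|Y|>T}]\le5\,\E Y_1^2+112Dk\sigma^2/T^2$, and Lemma \ref{variance} completes the proof.
\end{proof}

\subsection{The gain exceeds the loss}
In the definition of $g$ take $M=\sqrt{1000Dk}$. For large $k$ this is at most $k/4$, as required in Section \ref{hallsec}.

\begin{lemma}\label{positive}
If $k-1\le\E X\le k$, then $\E g(X)\ge\sigma^2/(16M)$.
\end{lemma}

\begin{proof}
In the notation of Lemma \ref{gainloss}, Lemma \ref{tails} gives
$$\theta(M)\le\Big(\frac{110}b+0.112\Big)\sigma^2\le\frac{\sigma^2}4,\qquad \theta(k/4)\le\frac{111}b\sigma^2.$$
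Since $\E Y^2\ge\sigma^2$, Lemma \ref{gainloss} yields
$$\E g(X)\ge\frac{\sigma^2}{8M}-\frac{888M\sigma^2}{kb}=\frac{\sigma^2}M\Big(\frac18-\frac{888000\,D}b\Big).$$
As $D/b=2b^{-1/3}$, the bracket is at least $1/16$ for large $b$.
\end{proof}

\section{Proof of Theorem \ref{powers}}\label{proofpowers}

Suppose that $F_1,\ldots,F_k$ satisfy the size condition and have no rainbow matching. Let $X_i$ be the number of rows of $L$ in $F_i$, and let $\sigma_i$ be the corresponding value of $\sigma$.

Assume first that $|F_i|\le k|G|/n$ for all $i$. By Lemma \ref{hall} we have $\sum_i\E g(X_i)\le0$. Lemma \ref{positive} then shows that $\sigma_i=0$ and $\E g(X_i)=0$ for every $i$. By Lemma \ref{variance} all components of $\one_{F_i}$ have level at most $1$, so $X_i$ is constant. Since $g$ vanishes only at $k-1$, this constant is $k-1$. In particular $|F_i|=(k-1)|G|/n$.

This also disposes of the case in which some sets are larger than $k|G|/n$. Replacing them by subsets of exactly that size would contradict what we have just shown.

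For every outcome of $L$, each $F_i$ now contains exactly $k-1$ rows. Hall's condition can fail only if these are the same $k-1$ rows for all $i$. Every element of $G$ is a row in some outcome, and hence $F_1=\ldots=F_k$.

The indicator function of this common set has level at most $1$, so it is a sum of $\ell$ functions, each depending on one coordinate. It takes only two values, so only one of the summands is non-constant. Finally, Ellis, Friedgut and Pilpel \cite{efp} proved that a $0,1$-valued function on $S_n$ which is a linear combination of indicators of stars is the indicator of a disjoint union of stars. The set is therefore canonical. \qed

\section{Theorem \ref{main} for bounded $k$}\label{small}

By Theorem \ref{powers}, it remains to prove Theorem \ref{main} for $k<k_0$ and large $n$. We use the spread approximation method of Kupavskii and Zakharov \cite{kz}.

A non-empty hypergraph is {\em $\kappa$-spread} if every set $S$ of vertices is contained in at most a $\kappa^{-|S|}$ fraction of its edges. We need the following theorem of Frankston, Kahn, Narayanan and Park, which sharpens a lemma of Alweiss, Lovett, Wu and Zhang \cite{alwz}.

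\begin{theorem}\cite{fknp}\label{spread}
There is an absolute constant $K$ with the following property. If a $\kappa$-spread hypergraph has edges of size at most $n$, where $n\ge2$, and its vertices are chosen independently with probability $p\ge K\log n/\kappa$, then with probability at least $1/2$ the chosen set contains an edge.
\end{theorem}

From now on $\kappa=n^{1/4}$.

\begin{definition}
A set $S$ of at most one vertex is a {\em kernel} of $F\subseteq S_n$ if there is a non-empty $F'\subseteq F$, all of whose members contain $S$, such that $\{\pi\setminus S\mid\pi\in F'\}$ is $\kappa$-spread.
\end{definition}

\begin{lemma}\label{kernels}
If $j\le k_0$ and $F_1,\ldots,F_j\subseteq S_n$ have pairwise disjoint kernels, then they have a rainbow matching.
\end{lemma}

\begin{proof}
From each of the $j$ spread hypergraphs delete the edges meeting one of the kernels. This removes at most a $j/\kappa\le1/2$ fraction of the edges, so the rest form a $\kappa/2$-spread hypergraph. Color the vertices at random with $j$ colors. A color class can be coupled to contain the union of $j$ independent random sets of density $1/j^2$. By Theorem \ref{spread}, the $i$-th class fails to contain an edge of the $i$-th hypergraph with probability at most $2^{-j}<1/j$. So in some coloring no class fails. Adding the kernels to the edges found gives a rainbow matching.
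\end{proof}

\begin{lemma}\label{haskernel}
Every $F\subseteq S_n$ with $|F|>\sqrt n\,(n-2)!$ has a kernel.
\end{lemma}

\begin{proof}
Let $F(S)=\{\pi\setminus S\mid S\subseteq\pi\in F\}$, and choose $S$ maximizing $\kappa^{|S|}|F(S)|$. Then $F(S)$ is $\kappa$-spread, and $|F|\le\kappa^{s}(n-s)!$, where $s=|S|$. If $s\ge2$, then
$$\frac{(n-2)!}{(n-s)!}\ge\Big(\frac{n-2}e\Big)^{s-2}\ge\kappa^{s-2},$$
which gives $|F|\le\kappa^2(n-2)!$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $k<k_0$]
Suppose that there is no rainbow matching. Let $I$ be the set of indices $i$ for which the empty set is not a kernel of $F_i$. For $i\in I$ let $C_i$ be the set of vertices that form kernels of $F_i$. The members of $F_i$ missing $C_i$ form a set without a kernel, so by Lemma \ref{haskernel} there are at most $\sqrt n\,(n-2)!$ of them. Since $|F_i|\ge(k-1)(n-1)!$, it follows that $|C_i|\ge k-1$.

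By Lemma \ref{kernels}, the sets $C_i$, $i\in I$, have no system of distinct representatives. By Hall's theorem this forces $I=[k]$ and $C_1=\ldots=C_k=\{v_1,\ldots,v_{k-1}\}$ for some vertices $v_i$. Let $U$ be the union of their stars. As $|U|\le(k-1)(n-1)!\le|F_i|$, we have
\begin{equation}\label{missing}
|U\setminus F_i|\le|F_i\setminus U|\le\sqrt n\,(n-2)!\qquad\text{for all }i.
\end{equation}

We claim that every $F_i$ is contained in $U$. If not, we may assume that there is $\pi\in F_k\setminus U$. For $i<k$, the number of members of the star of $v_i$ that are disjoint from $\pi$ is at least the number of derangements of $n-1$ points, and hence at least $(n-1)!/3$. By \eqref{missing}, those that belong to $F_i$ form a set $F_i'$ of size at least $(n-1)!/4$. Any $s\ge1$ vertices other than $v_i$ lie in a fraction of $F'_i$ that is at most
$$\frac{4\,(n-1-s)!}{(n-1)!}\le4\Big(\frac e{n-1}\Big)^s\le\kappa^{-s}.$$
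Thus $\{v_i\}$ is a kernel of $F_i'$. By Lemma \ref{kernels} the sets $F_1',\ldots,F_{k-1}'$ have a rainbow matching, and adding $\pi$ gives one for the whole system. This contradiction proves the claim.

Comparing sizes, we conclude that $F_i=U$ for all $i$ and that the $k-1$ stars are disjoint. So $U$ is canonical.
\end{proof}

\section{Further conjectures}

The constants $k_0$ and $n_0$ given by our proof are very large, and they are probably artifacts of the method. The following would contain Conjecture \ref{partite} for $n\ge4$.

\begin{conjecture}
For all $n\ge4$, $k\le n$ and $\ell\ge1$, any $k$ subsets of $S_n^\ell$ of size larger than $\frac{k-1}n(n!)^\ell$ have a rainbow matching.
\end{conjecture}

Permutations are the perfect matchings of $K_{n,n}$, and the same question can be asked for complete graphs.

\begin{conjecture}
Let $n$ be large. If each of $F_1,\ldots,F_k$ consists of more than $(k-1)(2n-3)!!$ perfect matchings of $K_{2n}$, then one can choose edge-disjoint perfect matchings, one from each $F_i$.
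\end{conjecture}

Section \ref{hallsec} applies to this problem without change. For large $k$, what is missing is a random $1$-factorization of $K_{2n}$ satisfying Lemma \ref{tails}.

\end{document}
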